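\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\title{On Flexibility in Planar Graphs without $K_4$, $C_5$, $C_6$ and $C_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In flexible list coloring, vertices ask for particular colors from their
lists, and a proper coloring has to grant a fixed fraction of these requests.
Lidick\'y, Masa\v{r}\'{\i}k, Murphy, and Zerbib proved that, for lists of size
$4$, planar graphs without $K_4,C_5,C_6,C_7$ are weighted
$\varepsilon$-flexible if the book $B_5$ is also excluded, and weakly
$\varepsilon(b)$-flexible if the book $B_b$ is excluded. Their proofs use $25$
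reducible configurations, checked by computer, and $22$ discharging rules.

We give one short, self-contained proof of both theorems. A single discharging
rule shows that these graphs have few enough edges to be split into two
forests, and a list-halving argument of Cambie, Cames van Batenburg, and Zhu
then colors them. No book has to be excluded, and the proof gives weighted
flexibility with the optimal constant $\varepsilon=1/4$.
\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ for a finite simple graph $G$ specifies a set
$L(v)$ of colors at every vertex $v$. An \emph{$L$-coloring} is a choice of
colors $\varphi(v)\in L(v)$ in which the two ends of every edge differ. When
the colors represent resources, a vertex may prefer some members of its list to
others, and one would like an $L$-coloring that respects many of these
preferences.

Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} made this precise as follows. A
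\emph{weighted request} consists of numbers $w(v,c)\ge0$ for $v\in V(G)$ and
$c\in L(v)$. The graph $G$ is \emph{weighted $\varepsilon$-flexible for lists
of size $k$} if, whenever all lists have size $k$, every weighted request $w$
admits an $L$-coloring $\varphi$ with
\[
 \sum_{v\in V(G)}w(v,\varphi(v))\ \ge\
 \varepsilon\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c).
\]
Two weaker notions arise by allowing only the weights $0$ and $1$. If the
inequality is required only when each vertex has at most one color of weight
$1$, then $G$ is \emph{$\varepsilon$-flexible}. If it is required only when
each vertex has exactly one such color, then $G$ is \emph{weakly
$\varepsilon$-flexible}, a notion due to Choi et al.~\cite{Choi}.

We write $K_n$ for the complete graph and $C_n$ for the cycle on $n$ vertices.
The \emph{book} $B_n$ is formed by an edge and $n-2$ common neighbors of its
ends. A graph is \emph{$\mathcal F$-free} if no member of $\mathcal F$ occurs
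in it as a subgraph. Our subject is the following pair of results of Lidick\'y,
Masa\v{r}\'{\i}k, Murphy, and Zerbib.

\begin{thm}[Theorems 1.1 and 1.2 in \cite{LMMZ}]\label{thm:old}
For lists of size $4$, the following hold.
\begin{itemize}
\item[\rm(a)] Planar $\{K_4,C_5,C_6,C_7,B_5\}$-free graphs are weighted
$\varepsilon$-flexible for some absolute constant $\varepsilon>0$.
\item[\rm(b)] For each $b$, planar $\{K_4,C_5,C_6,C_7,B_b\}$-free graphs are
weakly $\varepsilon(b)$-flexible for some constant $\varepsilon(b)>0$.
\end{itemize}
\end{thm}

Both parts are contained in the next theorem, which is the one we prove.

\begin{thm}\label{thm:main}
Let $G$ be a planar $\{K_4,C_5,C_6,C_7\}$-free graph and let $L$ assign a list
of size $4$ to each vertex. Then there are four $L$-colorings of $G$ that
together use, at every vertex $v$, each color of $L(v)$ exactly once.
Consequently, $G$ is weighted $\frac14$-flexible for lists of size $4$.
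\end{thm}

Neither constant can be improved. Giving every pair $(v,c)$ weight $1$ shows
that $\varepsilon\le\frac14$, and the class contains graphs that are not
$3$-colorable~\cite[Observation 1.3]{LMMZ}.

Flexibility for lists of size $4$ has also been established by discharging for
triangle-free planar graphs~\cite{DMMP}, for several classes of $C_4$-free
planar graphs~\cite{Choi,FLY,YY}, and for graphs of maximum average degree less
than $11/3$~\cite{BB}. A second line of work studies families of colorings like
the one in Theorem~\ref{thm:main}, which are called \emph{list
packings}~\cite{CCDK}. Their use for flexibility appears
in~\cite{CCZ1,KMMP}.

The work closest to ours is that of Cambie, Cames van Batenburg, and
Zhu~\cite{CCZ2}. They proved that a union of two forests has a list packing for
all lists of size $4$, and combined this with the arboricity theorem of
Nash-Williams~\cite{NW} to show that triangle-free planar graphs are weighted
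$\frac14$-flexible. They do not consider the graphs of Theorem~\ref{thm:old}.
We follow their strategy, and the coloring argument in Lemmas~\ref{lem:halve}
and~\ref{lem:color} is theirs. What we add is that the strategy applies to
these graphs, whatever triangles and books they contain
(Lemma~\ref{lem:sparse}). We also replace the appeal to the general theorem of
Nash-Williams by a brief induction for two forests, using the Henneberg
reduction known from rigidity theory (see~\cite{Laman}). Every step is proved
below. We assume only Euler's formula and the fact that the faces of a
$2$-connected plane graph are bounded by cycles.

\section{Methods - informal discussion}

The proofs in~\cite{LMMZ} build a random coloring one small subgraph at a time.
Each subgraph has to stay colorable when a vertex is precolored, and also when
a color is withheld from certain sets of vertices. Few subgraphs meet both
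demands, so it takes a long case analysis to show that one is always present.
Part (a) of Theorem~\ref{thm:old} needs $13$ configurations and $9$ rules.
Part (b) needs a modified notion of reducibility, $12$ configurations, and
$13$ rules.

Here the edges are divided instead, into a red forest and a blue forest. Along
the red forest, each list of four colors is cut into two pairs so that
corresponding pairs at adjacent vertices are disjoint. If all vertices then use
their first pairs, or all use their second pairs, no red edge can cause a
conflict. The same cut along the blue forest turns the pairs into single
colors.

The existence of the two forests depends only on how many edges each subgraph
has. Planarity and the forbidden subgraphs are thus needed for just one edge
count, in which vertices of degree at most $2$ can be discarded. This is why
large books cause no trouble.

\section{Methods - definitions and lemmas}

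For a set $X$ of vertices of a multigraph $G$, let $e(X)$ be the number of
edges of $G$ with both ends in $X$. Multigraphs are needed only for the
induction in Lemma~\ref{lem:forests}, where two parallel edges count as a
cycle.

\begin{definition}[sparsity]
A multigraph is \emph{sparse} if $e(X)\le2|X|-2$ for every nonempty set $X$ of
its vertices. In particular, it has no loops.
\end{definition}

\begin{lemma}[Two-forest case of Nash-Williams' theorem \cite{NW}]
\label{lem:forests}
The edges of a sparse multigraph $G$ can be partitioned into a red forest and a
blue forest.
\end{lemma}

\begin{proof}
We use induction on the number of vertices; with at most one vertex there are
no edges. The average degree is less than $4$, so some vertex $v$ has degree at
most $3$. If $\deg(v)\le2$, partition $G-v$ and put the edges at $v$ into
different forests.

Otherwise let $vx,vy,vz$ be the edges at $v$, where $x,y,z$ need not be
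distinct. We claim that one of the multigraphs $G-v+xy$ and $G-v+xz$, each
obtained from $G-v$ by adding one new edge, is sparse. If not, there are sets
$Y\supseteq\{x,y\}$ and $Z\supseteq\{x,z\}$ avoiding $v$ with $e(Y)=2|Y|-2$ and
$e(Z)=2|Z|-2$ in $G$. Since $x\in Y\cap Z$, we have
$e(Y\cap Z)\le 2|Y\cap Z|-2$, and so
\[
 e(Y\cup Z\cup\{v\})\ \ge\ e(Y)+e(Z)-e(Y\cap Z)+3\ \ge\ 2|Y\cup Z|+1.
\]
This contradicts the sparsity of $G$.

By symmetry, assume that $G-v+xy$ is sparse. Partition it by induction, with
the new edge red, say. Replace that edge by the red path $xvy$, and make the
third edge at $v$ blue. This subdivides an edge of the red forest and adds a
leaf to the blue forest, so neither acquires a cycle.
\end{proof}

The next two lemmas are the list version of the argument in
\cite[Section 2]{CCZ2}.

\begin{lemma}[Halving lists \cite{CCZ2}]\label{lem:halve}
Let $F$ be a forest with lists $L(v)$ of size $2k$. Each $L(v)$ can be
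partitioned into sets $L_1(v)$ and $L_2(v)$ of size $k$ so that
$L_i(u)\cap L_i(v)=\emptyset$ for every edge $uv$ of $F$ and each
$i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Root each component, halve the lists of the roots arbitrarily, and work away
from the roots. For a vertex $v$ with parent $u$, put $L(v)\cap L_2(u)$ into
$L_1(v)$ and put $L(v)\cap L_1(u)$ into $L_2(v)$. These two sets are disjoint
and have size at most $k$. The remaining colors of $L(v)$ lie outside $L(u)$,
and we use them to fill both halves up to size $k$.
\end{proof}

\begin{lemma}\label{lem:color}
Let $G$ be a sparse graph with lists $L(v)$ of size $4$. Then there are four
$L$-colorings that together use each color of each $L(v)$ exactly once at $v$.
Hence $G$ is weighted $\frac14$-flexible for lists of size $4$.
\end{lemma}

\begin{proof}
Take the two forests of Lemma~\ref{lem:forests}, both with vertex set $V(G)$.
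Apply Lemma~\ref{lem:halve} with $k=2$ to the red forest, obtaining list
assignments $L_1$ and $L_2$. For each $i\in\{1,2\}$, apply it again with $k=1$
to the blue forest with the lists $L_i$, and call the resulting halves
$\{\varphi_{i1}(v)\}$ and $\{\varphi_{i2}(v)\}$.

If $uv$ is blue, then $\varphi_{ij}(u)\ne\varphi_{ij}(v)$ by the second
application. If $uv$ is red, the same holds because these colors lie in the
disjoint sets $L_i(u)$ and $L_i(v)$. So the four maps $\varphi_{ij}$ are
$L$-colorings, and their values at $v$ are the four colors of $L(v)$. Every
weighted request $w$ therefore satisfies
\[
 \sum_{i,j\in\{1,2\}}\ \sum_{v\in V(G)}w(v,\varphi_{ij}(v))
 =\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c),
\]
and one of the four colorings collects at least a quarter of the total.
\end{proof}

A \emph{$d$-face} of a plane graph is a face of length $d$, and a
\emph{$d^+$-face} is a face of length at least $d$. The length of a face $f$ is
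denoted by $\ell(f)$.

\section{Proof of Theorem~\ref{thm:main}}

In view of Lemma~\ref{lem:color}, it remains to prove the following.

\begin{lemma}\label{lem:sparse}
Every planar $\{K_4,C_5,C_6,C_7\}$-free graph is sparse.
\end{lemma}

Suppose not, and let $G$ be a counterexample with the fewest vertices, drawn in
the plane. Let $n$ and $m$ be its numbers of vertices and edges. All proper
induced subgraphs of $G$ are sparse, so
\begin{equation}\label{eq:dense}
 m\ge 2n-1.
\end{equation}
As $G$ is simple, this forces $n\ge5$.

\subsection{Reducible configurations}

\begin{claim}\label{cl:reduce}
The graph $G$ has minimum degree at least $3$ and is $2$-connected.
\end{claim}

\begin{proof}
If some vertex has degree at most $2$, deleting it shows that
$m\le(2(n-1)-2)+2=2n-2$. If $G$ is not $2$-connected, it is the union of two
nonempty proper induced subgraphs with at most one common vertex, and then
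$m\le2(n+1)-4=2n-2$. Both bounds contradict~\eqref{eq:dense}.
\end{proof}

Thus every face is bounded by a cycle, and so has length $3$, $4$, or at least
$8$. Moreover, two distinct faces cannot share two edges with a common end,
since that end would have degree $2$.

\begin{claim}\label{cl:triangle}
At least two edges of every $3$-face lie on $8^+$-faces.
\end{claim}

\begin{proof}
Let $xyz$ be a $3$-face. The face across $xy$ contains neither of the edges
$xz$ and $yz$. If it were a $4$-face $xyuv$, we would therefore have
$z\notin\{u,v\}$, and $xzyuv$ would be a $C_5$. By symmetry, the face across
each edge of $xyz$ is a $3$-face or an $8^+$-face.

Suppose that two of these faces are $3$-faces, say $xyu$ and $xzv$. As before,
$u,v\notin\{x,y,z\}$. If $u=v$, then $x,y,z,u$ span a $K_4$, and otherwise
$xuyzv$ is a $C_5$.
\end{proof}

\subsection{Discharging}

Give each face $f$ the charge $\ell(f)-4$. By Euler's formula there are $m-n+2$
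faces, so by~\eqref{eq:dense} the total charge is
\[
 2m-4(m-n+2)=4n-2m-8<0.
\]
We use one rule, which is a part of the first rule in \cite[Section 4.2]{LMMZ}.
\begin{itemize}
\item[(R)] Across each edge separating an $8^+$-face from a $3$-face, move
charge $\frac12$ into the $3$-face.
\end{itemize}
An $8^+$-face $f$ keeps at least $\ell(f)-4-\ell(f)/2\ge0$. A $4$-face keeps
its charge $0$. A $3$-face starts with $-1$ and gains at least $1$ by
Claim~\ref{cl:triangle}. Hence the total charge is nonnegative, a
contradiction. This proves Lemma~\ref{lem:sparse}, and with it
Theorems~\ref{thm:main} and~\ref{thm:old}.\qed

\end{document}
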